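\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\sss{\subsubsection}
\newcommand\bs{\backslash}
\newcommand\ot{\otimes}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\tl[1]{[\![#1]\!]}
\newcommand\lr[1]{(\!(#1)\!)}
\newcommand\Ga{\mathbb{G}_a}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\bG{\mathbf{G}}
\newcommand\bI{\mathbf{I}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
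\newcommand\cP{\mathcal{P}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frt{\mathfrak{t}}
\newcommand\dG{G^{\vee}}
\newcommand\dT{T^{\vee}}
\newcommand\dB{\mathcal{B}^{\vee}}
\newcommand\tN{\widetilde{\mathcal{N}}^{\vee}}
\newcommand\DG{\mathcal{D}_{\psi,\mathbf{G}}}
\newcommand\Hs{\mathcal{H}^{\mathrm{sph}}_0}
\newcommand\HGI{\mathcal{H}_{\mathbf{G}\mathbf{I}}}
\newcommand\HIG{\mathcal{H}_{\mathbf{I}\mathbf{G}}}
\newcommand\lmod{\textup{-mod}}
\DeclareMathOperator{\Kir}{Kir}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\Aff{\mathrm{Aff}}
\newcommand\IC{\mathrm{IC}}
\newcommand\Gr{\mathrm{Gr}}
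\newcommand\pt{\mathrm{pt}}

\title[Affine Springer fiber and the small quantum group]
{Affine Springer fiber and the small quantum group:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezrukavnikov, Boixeda Alvarez, McBreen and Yun identified a category of sheaves
attached to an affine Springer fiber with a category of coherent sheaves on the
Springer resolution. They deduced that its heart is Koszul dual to the graded
principal block of the small quantum group. We give a shorter proof. Both
categories are induced from modules over the spherical Hecke category. We compare
the actions of perverse sheaves on these modules by localization to torus fixed
points, and we show that invariance under Frobenius determines the rest.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theorem discussed in this note belongs both to representation theory and to
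geometric Langlands duality with wild ramification.

Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY} attach to a regular
semisimple element $\psi_1$ of a reductive Lie algebra a category $\cD_\psi$ of
sheaves on a moduli stack of bundles on $\mathbb{P}^1$. It serves as a model for
microsheaves on the affine Springer fiber of $t\psi_1$. Their main theorem
identifies $\cD_\psi$ with a category of coherent sheaves on the Springer
resolution of the dual group, and thereby relates it to the small quantum group.
We reprove this theorem, including the compatibility with both Hecke actions and
with the $t$-structures. The embedding of $\cD_\psi$ into microsheaves
\cite[Theorem 1.2.1]{BBMY} is a separate result, which we neither use nor reprove.

\subsection{Kirillov category and the Springer resolution}

\sss{The categories}
Let $G$ be a connected reductive group over an algebraically closed field $k$,
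with a nondegenerate invariant form on its Lie algebra $\frg$. Fix a nonzero
semisimple element $\psi_1\in\frg$ whose centralizer is a maximal torus $T$. Let
$t$ be the coordinate on $\mathbb{P}^1$, put $\tau=t^{-1}$, and let
$K=\ker(G\tl{\tau}\to G)$. Pairing with $\psi_1$ defines a character
$\psi\colon K\to\frg\to\Ga$. We denote its kernel by $K^\psi$.

Let $X_{\bG}$ be the stack of $G$-bundles on $\mathbb{P}^1$ with $K^\psi$-level
structure at $\infty$. Adding an Iwahori level structure at $0$ gives
$\pi\colon X_{\bI}\to X_{\bG}$. The group $\Aff=\Ga\rtimes\Gm$ acts on both stacks,
through $K/K^\psi$ and rotation of $\mathbb{P}^1$. Consider their Kirillov
categories (see \S\ref{ss:Kir})
\[
\DG=\Kir(X_{\bG}),\qquad \widetilde\cD_\psi=\Kir(X_{\bI}).
\]
The affine Hecke category $\cH_0$ acts on $\widetilde\cD_\psi$ by modifications at
$0$, and $\cD_\psi$ is the submodule generated by $\pi^*\DG$. Modifications at
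$\infty$ give a commuting action of $\Rep(\dT)$, which we construct in
\S\ref{s:inf}.

Let $\dB$ be the flag variety of the dual group $\dG$ and let $\tN=T^*\dB$. Through
Bezrukavnikov's equivalence \cite{B2}, the category $\cH_0$ also acts on
$D^b\Coh^{\dT}(\tN)$. It preserves the subcategory $D^b\Coh^{\dT}_{\dB}(\tN)$ of
complexes supported set-theoretically on the zero section.

\begin{theorem}[{\cite[Theorems 1.1.3 and 8.3.1]{BBMY}}; see Theorem \ref{th:main}]
\label{th:intro}
There is an equivalence
\[
\cD_\psi\cong D^b\Coh^{\dT}_{\dB}(\tN)
\]
commuting with the actions of $\cH_0$ and of $\Rep(\dT)$. It takes the perverse
$t$-structure to the exotic $t$-structure.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1.4]{BBMY}}; see Corollary \ref{c:uq}]
The perverse heart $\cP_\psi$ of $\cD_\psi$ can be identified with finitely
generated modules, with nilpotent central character, over the Koszul dual of the
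graded principal block of the small quantum group.
\end{theorem}

\subsection{The method}

\sss{Outline}
Each side of Theorem \ref{th:intro} is induced from its spherical part, and each
spherical part is equivalent to $D^b\Rep(\dT)$. Each side is therefore determined
by a monoidal functor
\[
\Hs\longrightarrow D^b\Rep(\dT),
\]
where $\Hs$ is the spherical Hecke category. We compare the two functors in two
steps.
\begin{enumerate}
\item On perverse sheaves, both are restriction from $\dG$ to $\dT$. For
$\cD_\psi$ this follows from the localization theorem in $T$-equivariant
cohomology (Theorem \ref{th:rho}).
\item Both are invariant under Frobenius, and an invariant extension of the
restriction functor is unique (Lemma \ref{l:rigid}).
\end{enumerate}

\sss{Comparison with the original proof}
The proof in \cite{BBMY} is the only earlier one known to us. The idea of inducing
from the spherical part appears there as a heuristic \cite[Remark 8.1.2]{BBMY}.
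Step (2) makes it into a proof, because it removes the need for a coherent
description of $\Hs$ or of its action. Thus we prove Theorem \ref{th:intro} without
the derived Satake equivalence, linear Koszul duality, Koszulity of the
noncommutative Springer resolution, or the compatibilities checked in
\cite[\S\S8.1--8.2]{BBMY}. Step (1) replaces the auxiliary filtered category and
the Wakimoto sheaves of \cite[\S\S7.2--7.3]{BBMY}. We also avoid the completed
monodromic category and the associativity computation of
\cite[\S\S5.3--5.4]{BBMY}.

In exchange, we use Bezrukavnikov's equivalence in the $\infty$-categorical form
given by Chen and Dhillon \cite{CD}. What we need about it is listed in Theorem
\ref{th:B}. None of the properties listed there involves $\psi$.

\sss{Sources of the arguments}
Propositions \ref{p:conv} and \ref{p:DG} are proved by condensed forms of arguments
in \cite[\S\S5--6]{BBMY}; the first has a precursor in \cite{KS}. Lemma
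\ref{l:rel}(3) uses Howe's intertwining argument \cite{H}. Corollary \ref{c:lattice}
imitates the construction of Wakimoto sheaves \cite{AB}, and Lemma \ref{l:exact}
follows the method of \cite{BBM}. Equivariant cohomology was used as a fiber
functor in \cite{Gi,YZ}, and a numerical relative of step (1) is due to Evens and
Mirkovi\'c \cite{EM}. Lemma \ref{l:ind} is a standard consequence of rigidity;
compare \cite{BGO}. Step (2) is an instance of Deligne's principle that purity
implies formality, in the monoidal form of \cite{CH}.

\subsection{Notation and convention}

\sss{Sheaf-theoretic contexts}
As in the body of \cite{BBMY}, we write in the \'etale context, with coefficients
$E=\overline{\mathbb{Q}}_\ell$. The other contexts are discussed in Remark
\ref{r:contexts}. Derived categories are $E$-linear, stable, idempotent complete
$\infty$-categories, and generation includes taking direct summands. Sheaves on
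$X_{\bG}$ and $X_{\bI}$ are extended by zero from open substacks of finite type.

\sss{Groups}
Fix a Borel subgroup $B\supset T$, and let $\bI\subset\bG=G\tl{t}$ be the
corresponding Iwahori subgroup. Let $W$ be the Weyl group, $\La$ the cocharacter
lattice of $T$, and $\La^+$ the dominant cone. We put $\cV=D^b\Rep(\dT)$ and write
$E_\la\in\cV$ for the character $\la\in\La$. We also put
\[
K_\la=t^\la Kt^{-\la},\qquad K^\psi_\la=t^\la K^\psi t^{-\la},\qquad
A_\la=K\cap t^\la G[t]t^{-\la}.
\]
The affine root subgroup with Lie algebra $\tau^n\frg_\alpha$ lies in $K_\la$ when
$n\ge 1-\langle\alpha,\la\rangle$, and in $A_\la$ when
$1\le n\le-\langle\alpha,\la\rangle$. Hence $A_\la$ has dimension
$d_\la=\sum_{\alpha>0}|\langle\alpha,\la\rangle|$, and multiplication is an
isomorphism
\begin{equation}\label{eq:fact}
(K^\psi\cap K^\psi_\la)\times A_\la\xrightarrow{\ \sim\ }K^\psi .
\end{equation}

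\sss{Hecke categories at $0$}\label{sss:H}
For $\mathbf{P},\mathbf{Q}\in\{\bG,\bI\}$ let
$\cH_{\mathbf{PQ}}=D(\mathbf{P}\bs G\lr{t}/\mathbf{Q})$, with the perverse
$t$-structure of $G\lr{t}/\mathbf{Q}$. Thus $\Hs=\cH_{\bG\bG}$ and
$\cH_0=\cH_{\bI\bI}$. We write $\IC_V\in\Hs$ for the Satake sheaf of
$V\in\Rep(\dG)$ \cite{MV}.

The direct sum $\mathbb{H}$ of these four categories is monoidal under matrix
convolution. It is rigid, since affine flag varieties are ind-proper. A right
$\mathbb{H}$-module is a pair $(\cM_{\bG},\cM_{\bI})$, for example
$(\DG,\widetilde\cD_\psi)$. The constant sheaves on the unit double cosets in
$\HGI$ and $\HIG$ generate these two categories as $\cH_0$-modules. They act on
every $\mathbb{H}$-module by an adjoint pair $(\pi^*,\pi_*)$, and
\begin{equation}\label{eq:pi}
\pi^*\pi_*\cong(-)\star\underline{E}_{G/B},\qquad
\pi_*\pi^*\cong(-)\ot H^*(G/B).
\end{equation}
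The second isomorphism is the decomposition theorem for $\pt/B\to\pt/G$.

\section{Kirillov category}\label{s:Kir}

We recall the definition, and then find the orbits that contribute in the two cases
we need.

\subsection{Definition}\label{ss:Kir}
Let $X$ be a stack with an action of $\Aff$. Put
$\overline D(X)=D(X)/D_{\Ga}(X)$, and let $\Kir^w(X)\subset\overline D(X)$ be the
subcategory generated by $\Gm$-equivariant sheaves. Under additive convolution,
$\Kir^w(\Ga)$ is the derived category of vector spaces with a unipotent
automorphism. Its fiber functor $\phi$ takes vanishing cycles at $0$, that is, the
fiber of the cospecialization map between the stalks at $0$ and $1$. Set
\[
\Kir(X)=\Kir^w(X)\ot_{\Kir^w(\Ga),\,\phi}D^b(\Vect).
\]
This is the model of Gaitsgory's category $D_{\Gm}(X)/D_{\Aff}(X)$ \cite{G2} on
which the Hecke actions are defined in \cite[\S2.3]{BBMY}, so we take it as the
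definition. For its perverse $t$-structure, $\Kir^w(X)\to\Kir(X)$ is $t$-exact.

Functors and natural transformations descend to $\Kir$ if they preserve $\Kir^w$
and commute with convolution along $\Ga$. In particular, we have the usual
adjunctions and excision triangles. For a connected group $A$, the functor $\phi$
identifies $\Kir(\Ga\times\pt/A)$ with $D(\pt/A)$.

\subsection{Relevant locus}
We consider two actions of a group $H$, equipped with a character
$\chi\colon H\to\Ga$, on a space $Y$:
\begin{enumerate}
\item[(i)] $H=K$, $\chi=\psi$ and $Y=G\lr{\tau}/G[t]$, so that
$X_{\bG}=K^\psi\bs Y$;
\item[(ii)] $H=K\times K$, $\chi(k_1,k_2)=\psi(k_1)-\psi(k_2)$ and $Y=G\lr{\tau}$.
\end{enumerate}
An orbit is called \emph{relevant} if $\chi$ vanishes on its stabilizers.

\begin{lemma}\label{l:rel}
\begin{enumerate}
\item On an irrelevant orbit, every $\ker(\chi)$-equivariant sheaf is
$H$-equivariant.
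\item In case \textup{(i)}, the relevant orbits are those of the points $t^\la$,
$\la\in\La$.
\item In case \textup{(ii)}, every relevant orbit meets $T\lr{\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Birkhoff and Cartan decompositions, a stabilizer is conjugate under $G$
to $A_\la$ in case (i), and under $G\times G$ to a copy of $K\cap K_\la$ in case
(ii). In root coordinates on these groups, $\chi$ is a linear function. If it is
nonzero, it is surjective with connected kernel. Then $\ker(\chi)$ acts
transitively on the orbit with connected stabilizers, so equivariant sheaves are
constant.

(2) The parabolic subgroup $P=G\cap t^\la G[t]t^{-\la}$ fixes $t^\la$. The image of
$A_\la$ in $\frg$ is the nilradical of $\Lie P$. So for $g\in G$, the point
$gt^\la$ is relevant exactly when $\psi_1\in\Lie(gPg^{-1})$. Since $\psi_1$ is
semisimple with centralizer $T$, this means $T\subset gPg^{-1}$, that is,
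$g\in N_G(T)P$.

(3) Pair $\frg\lr{\tau}$ with itself by taking the coefficient of $\tau$ in the
invariant form. The linear extensions of $d\psi$ from $\Lie K$ then form the coset
$C=\psi_1+\tau\frg\tl{\tau}$. If $g$ is relevant, then $d\psi$ and its
$g$-conjugate agree on the intersection of their domains. They therefore have a
common extension, so $C$ meets $\Ad(g)C$.

Because $\mathrm{ad}\,\psi_1$ is invertible on $\frg/\frt$, successive
approximation conjugates any element of $C$ into $\psi_1+\tau\frt\tl{\tau}$ by an
element of $K$. After changing $g$ within $KgK$, we may thus assume that $g$
conjugates one element of $\psi_1+\tau\frt\tl{\tau}$ to another. Then $g$
normalizes $T$, and its image in $W$ fixes $\psi_1$. Hence $g\in T\lr{\tau}$.
\end{proof}

\section{Hecke action at $\infty$}\label{s:inf}

In this section we construct the action of $\Rep(\dT)$ that appears in Theorem
\ref{th:intro}.

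\subsection{Convolution}
In case (ii) above, let $\cH_\infty$ be the category of $\ker(\chi)$-equivariant
sheaves modulo the $H$-equivariant ones. It is monoidal under $!$-convolution over
$K^\psi$. It acts on $\overline D(X_{\bG})$ and $\overline D(X_{\bI})$, commuting
with $\mathbb{H}$ and with convolution along $\Ga$. Let $\Delta_\la\in\cH_\infty$
be the extension by zero of $\underline{E}[d_\la]$ from $K^\psi t^\la K^\psi$. The
object $\Delta_0$ is the unit.

\begin{prop}\label{p:conv}
For all $\la,\mu\in\La$ we have $\Delta_\la\star\Delta_\mu\cong\Delta_{\la+\mu}$.
\end{prop}

\begin{proof}
Choose opposite maximal unipotent subgroups $U$ and $U^-$, normalized by $T$, such
that $\langle\alpha,\la\rangle\le0$ for all roots $\alpha$ of $U$. Let $U_\nu$ and
$U^-_\nu$ be the intersections of $K_\nu$ with their loop groups, and let
$T^\psi=K^\psi\cap T\lr{\tau}$. Then
\[
K^\psi_\nu=U_\nu T^\psi U_\nu^-=U^-_\nu T^\psi U_\nu,\qquad
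U_\la\subset U_0,\qquad U^-_\la\supset U^-_0 .
\]
In particular $K^\psi t^\la K^\psi/K^\psi=U_0/U_\la$.

We have $K=K^\psi(K\cap T\lr{\tau})$. So by Lemma \ref{l:rel} and excision, it is
enough to compute the stalks of the convolution at the points $ht^{\la+\mu}$ with
$h\in T\lr{\tau}$. The fiber of the convolution map over such a point is
\[
\{u\in U_0/U_\la \mid u^{-1}h\in K^\psi_\la K^\psi_{\la+\mu}\}.
\]
For $u$ in this fiber, write $u^{-1}h=u_1h'u^-u_2$ with $u_1\in U_\la$,
$h'\in T^\psi$, $u^-\in U^-\lr{\tau}$ and $u_2\in U_{\la+\mu}$. Then
$h'u^-\in U\lr{\tau}h$, which forces $u^-=1$ and $h=h'$.

Thus the fiber is empty unless $h\in T^\psi$. For $h=1$ it is the affine space
$(U_0\cap U_{\la+\mu})/(U_\la\cap U_{\la+\mu})$. For a root $\alpha$ of $U$, put
$x=-\langle\alpha,\la\rangle\ge0$ and $z=-\langle\alpha,\la+\mu\rangle$. This root
contributes
\[
\max(x,z)-\max(0,z)=\tfrac12\bigl(|x|+|z-x|-|z|\bigr)
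\]
to the dimension. The fiber therefore has dimension
$\frac12(d_\la+d_\mu-d_{\la+\mu})$, and the stalk is $E[d_{\la+\mu}]$.
\end{proof}

\subsection{Lattice action}

\begin{cor}\label{c:lattice}
The assignment $\la\mapsto\Delta_\la$ underlies a monoidal functor
$\La\to\cH_\infty$.
\end{cor}

\begin{proof}
For $\la,\mu\in\La^+$ we can choose $U$ so that
$U_0\supset U_\la\supset U_{\la+\mu}$. The convolution map is then an isomorphism
onto $K^\psi t^{\la+\mu}K^\psi$. These isomorphisms are associative, and constant
sheaves have no negative self-extensions, so we obtain a monoidal functor on
$\La^+$. Its values are invertible by Proposition \ref{p:conv}. The map of
classifying spaces $B\La^+\to B\La$ is a homotopy equivalence, so the functor
extends uniquely to $\La$. By the same proposition, the extension sends $\la$ to
$\Delta_\la$.
\end{proof}

The element $t^\la$ normalizes $T\times\Gm$, where $\Gm$ is the rotation torus, and
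this group normalizes $K^\psi$. Hence $\Delta_\la\star(-)$ preserves
$T\times\Gm$-equivariant sheaves. We obtain an action of $\La$, or equivalently of
$\cV$, on the subcategories of $\DG$ and $\widetilde\cD_\psi$ generated by such
sheaves. This action commutes with $\mathbb{H}$. By Proposition \ref{p:DG} below,
the first subcategory is all of $\DG$, so $\cV$ also acts on $\cD_\psi$.

\begin{remark}
The kernel $\widehat\Delta_{-\la}$ of \cite[\S5]{BBMY} is the convolution of
$\Delta_\la$ with the free-monodromic unit on $T$. That unit acts as the identity on
$T$-monodromic sheaves, so the two kernels define the same functor on $\cD_\psi$.
The monoidal structures also agree, since on $\La^+$ both are the one used above.
The sign in the index absorbs the inversion of $\dT$ in
\cite[Theorem 6.4.3]{BBMY}.
\end{remark}

\section{The category $\DG$}\label{s:DG}

We show that $\DG$ is free of rank one over $\cV$, and we compute the action of the
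Satake category on it.

\subsection{Standard objects}
Let $\delta_\la$ and $\nabla_\la$ be the $!$- and $*$-extensions of the perverse
sheaf $\underline{E}[-d_\la]$ from the substack
$K^\psi\bs K^\psi t^\la=\pt/A_\la$ of $X_{\bG}$. Both are
$T\times\Gm$-equivariant.

\begin{prop}\label{p:DG}
\begin{enumerate}
\item We have $\Delta_\mu\star\delta_\la\cong\delta_{\la+\mu}$.
\item The functor $(-)\star\delta_0\colon\cV\to\DG$ is an equivalence.
\item The map $\delta_\la\to\nabla_\la$ is an isomorphism in the Kirillov category
of every $\Aff$-stable open substack of finite type.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The part of the correspondence for $\Delta_{-\la}$ that lies over $\pt/A_\la$
is $(K^\psi\cap K^\psi_\la)\bs K^\psi/A_\la$. By \eqref{eq:fact} this is a point,
and it maps to $t^0$. So $\Delta_{-\la}\star\delta_\la\cong\delta_0$, and
Proposition \ref{p:conv} gives the general case.

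(2) The $K$-orbit of $t^\la$ gives a substack $\Ga\times\pt/A_\la$ of $X_{\bG}$,
with Kirillov category $D^b(\Vect)$. By Lemma \ref{l:rel} and excision, the
$\delta_\la$ generate $\DG$. By (1),
\[
\Ext^*(\delta_\la,\delta_\mu)=\Ext^*(\delta_0,\delta_{\mu-\la}).
\]
The orbit of $t^0$ is the locus of trivial bundles, which is open. So the right
side is $E$ if $\la=\mu$, and zero otherwise.

(3) The cone lies in the subcategory generated by the $\delta_\mu$ with
$\mu\ne\la$. These objects have no maps of any degree to $\delta_\la$, by (2), or
to $\nabla_\la$, by adjunction. Hence the cone is zero.
\end{proof}

\begin{lemma}\label{l:exact}
If $\cK$ is a perverse sheaf in $\Hs$ or in $\HGI$, then $\delta_\la\star\cK$ is
perverse.
\end{lemma}

\begin{proof}
Write the target stack as $K^\psi\bs Y$, where $Y$ is the thick Grassmannian or the
thick flag variety. Regard the support $Z$ of $\cK$ as a closed subvariety of $Y$.
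Then $\cK[-d_\la]$ defines a perverse sheaf $\cK'$ on $A_\la\bs t^\la Z$. The map
\[
p\colon A_\la\bs t^\la Z\longrightarrow K^\psi\bs Y
\]
is affine, because $K^\psi/A_\la$ is affine by \eqref{eq:fact}. We have
$\delta_\la\star\cK=p_!\cK'$. Hecke operators at $0$ commute with Verdier duality,
so also $\nabla_\la\star\cK=p_*\cK'$. By Artin vanishing, the first complex lies in
perverse degrees $\ge0$ and the second in degrees $\le0$. They agree in the
Kirillov category by Proposition \ref{p:DG}(3).
\end{proof}

\subsection{Spherical Hecke action}
By Proposition \ref{p:DG}(2), the $\cV$-linear action of $\Hs$ on $\DG$ amounts to
a monoidal functor
\[
\rho\colon\Hs\longrightarrow\cV,\qquad
\delta_0\star\cK\cong\rho(\cK)\star\delta_0 .
\]
By Lemma \ref{l:exact}, it restricts to a functor
$\rho^\heartsuit\colon\Rep(\dG)\to\Rep(\dT)$.

\begin{theorem}\label{th:rho}
The monoidal functor $\rho^\heartsuit$ is isomorphic to the restriction functor
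$\Res$.
\end{theorem}

\begin{proof}
Let $Q$ be the fraction field of $H^*_T(\pt)$. For $C\in D(\pt/T)$, put
$C_Q=H^*_T(C)\ot_{H^*_T(\pt)}Q$, with the cohomological grading forgotten. We use
the localization theorem: on equivariant cohomology with compact supports,
restriction to the $T$-fixed locus becomes an isomorphism over $Q$.

\emph{Step 1.} For $V\in\Rep(\dG)$, consider the $\La$-graded $Q$-vector space
\[
L(V)=\bigoplus_{\la}(\IC_V|_{t^\la})_Q=H^*_T(\Gr,\IC_V)\ot_{H^*_T(\pt)}Q .
\]
We claim that $L$ is symmetric monoidal and that $\dim L(V)_\la=\dim V_\la$.

The fixed points of the convolution Grassmannian are the pairs $(t^\la,t^\mu)$.
Restriction to them gives associative isomorphisms $L(V\ot V')\cong L(V)\ot L(V')$.
Recall from \cite{MV} that convolution extends to a locally acyclic family over
$\mathbb{A}^2$, which is the exterior product away from the diagonal. There the
commutativity constraint is the flip, with the Koszul sign removed. The torus $T$
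acts on the family of convolution Grassmannians, with fixed locus
$\La^2\times\mathbb{A}^2$. So our isomorphism is one fiber of a map of constant
sheaves on $\mathbb{A}^2$. Away from the diagonal that map is the K\"unneth
isomorphism, so it commutes with the flip.

The semi-infinite orbit through $t^\la$ has no other fixed point. The compactly
supported cohomology of $\IC_V$ on this orbit is $V_\la$, placed in a single degree
\cite{MV}. Localization on the orbit gives $\dim L(V)_\la=\dim V_\la$.

\emph{Step 2.} We show that $\rho^\heartsuit\ot_EQ\cong L$ as monoidal functors.

The proof of Proposition \ref{p:DG} also gives
$\Kir(T\bs X_{\bG})\cong\bigoplus_\la D(\pt/T)$. Hence forgetting equivariance
identifies the heart of this category with the heart of $\DG$, compatibly with both
actions. For $\cF$ in this heart, let $\cF_\la\in\Kir(\Ga\times\pt/T)=D(\pt/T)$ be
its pullback to the $\Ga$-orbit of $t^\la$. Put
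$L(\cF)=\bigoplus_\la(\cF_\la)_Q$.

These orbits form the moduli space $\La\times\Ga$ of $T$-bundles with level
structure at $\infty$. Over this space, the $T$-fixed locus of a Hecke
correspondence for $G$ is the corresponding one for $T$. Indeed, at $0$ the fiber is
$\Gr$, with fixed points $\La$. At $\infty$, the fiber for $\Delta_\mu$ is an
affine space with a single fixed point. Restriction to the fixed loci thus gives
natural maps
\[
L(\cF\star\IC_V)\to L(\cF)\ot_Q L(V),\qquad
L(\Delta_\mu\star\cF)\to E_\mu\ot_E L(\cF).
\]
They are isomorphisms by the localization theorem, applied over the points $0$ and
$1$ of $\Ga$.

Any composite of these maps is restriction to the fixed locus of an iterated
correspondence. So the maps are associative and commute with each other. Hence $L$
is a functor of $(\La^+,\Rep(\dG))$-bimodules, and therefore of
$(\La,\Rep(\dG))$-bimodules. Since $L(\delta_0)$ is the unit object, applying $L$
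to $\rho^\heartsuit(V)\star\delta_0\cong\delta_0\star\IC_V$ gives the required
monoidal isomorphism.

\emph{Step 3.} Symmetry of a monoidal functor can be checked after extending
scalars. So $\rho^\heartsuit$ is symmetric, and it has the same characters as
$\Res$. By Tannakian duality it is pullback along a homomorphism
$f\colon\dT\to\dG$, which we may conjugate into $\dT$. Equality of characters gives
$f(x)\in Wx$ for all $x$. Since $\dT$ is irreducible, $f$ is given by one element
of $W$. Hence $f$ is conjugate to the inclusion.
\end{proof}

\section{The equivalence}

We now compare $\rho$ with its coherent counterpart and deduce the theorems of the
introduction.

\subsection{Recollections}

\sss{Frobenius}\label{sss:frob}
The data $(G,T,\psi)$ are defined and split over a finitely generated subfield
$k_0\subset k$. Choose an automorphism $\sigma$ of $k$ over $k_0$ that induces a
geometric Frobenius element on the algebraic closure of the prime field. In
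characteristic zero, take it at a place not dividing $\ell$. Then $\sigma$ acts on
$E(-1)$ by a prime power $r$, and we fix a square root $r^{1/2}$.

The automorphism $\sigma$ acts on all our categories of sheaves. It acts on the
Kirillov categories as well, because all fiber functors on representations of a
unipotent group are isomorphic, so that $\phi\circ\sigma\cong\phi$.

The Weil structures of weight zero give isomorphisms $\sigma\IC_V\cong\IC_V$ that
are compatible with convolution (see \cite{AB}). The stalks and costalks of these
sheaves are pure of Tate type \cite{KL}, and so is the equivariant cohomology of
each $\bG$-orbit. Consequently
\begin{equation}\label{eq:pure}
\text{the only eigenvalue of $\sigma$ on $\Ext^i(\IC_V,\IC_{V'})$ is $r^{i/2}$.}
\end{equation}

\sss{Exotic sheaves}
By \cite[Theorem 1.5.1]{BM}, a $\dG$-equivariant tilting bundle gives an
equivalence $D^b\Coh(\tN)\cong D^b(\bar A\lmod)$, together with its equivariant
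versions. Here $\bar A$ is the noncommutative Springer resolution, a finite algebra
over the ring of functions on the nilpotent cone. The \emph{exotic} $t$-structure
is the standard $t$-structure on $\bar A$-modules. Its heart in
$D^b\Coh^{\dT}_{\dB}(\tN)$ is the category $\bar A\lmod_0^{\dT}$ of finitely
generated equivariant modules with nilpotent central character. These modules have
finite length.

The \emph{perversely exotic} $t$-structure on $D^b\Coh^{\dG}(\tN)$ is the middle
perverse coherent $t$-structure on equivariant $\bar A$-modules. On complexes
supported on $\dB$, it is a shift of the exotic $t$-structure.

\begin{theorem}[Bezrukavnikov; Chen--Dhillon]\label{th:B}
There is an equivalence of monoidal $\infty$-categories
\[
\Phi\colon\cH_0\xrightarrow{\ \sim\ }
D^b\Coh^{\dG}\bigl(\tN\times^{\mathbf{R}}_{\frg^\vee}\tN\bigr)
\]
with the following properties.
\begin{enumerate}
\item[(a)] It intertwines $\sigma$ with a dilation of $\frg^\vee$.
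\item[(b)] It takes Gaitsgory's central sheaf $\mathcal{Z}(V)$ to $V\ot\cO$ on the
diagonal, compatibly with tensor products.
\item[(c)] It takes $\underline{E}_{G/B}$ to a shift of a line bundle on
$\dB\times\dB$.
\item[(d)] If $\cK\in\cH_0$ is a simple perverse sheaf, then
$\cO_{\tN}\star\Phi(\cK)$ is either zero or a simple perversely exotic sheaf.
\end{enumerate}
\end{theorem}

The equivalence and properties (a) and (b) are from \cite{B2}. The
$\infty$-categorical form is \cite[Theorem A]{CD}; for (a), see the remarks that
follow that theorem. Property (a) is stated in these references over
$\overline{\mathbb{F}}_p$. It passes to $k$ by base change or specialization, since
Schubert varieties and their Bott--Samelson resolutions are defined over
$\mathbb{Z}$. Property (c) is the description of $\pi^*\pi_*$ in
\cite[Theorem 6.1 and its proof]{BL}; see also \cite{CD}. The functor in (d) is the
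projection to the antispherical category, followed by the equivalence of \cite{AB}.
That equivalence matches the two $t$-structures by \cite[Theorem 6.2.1]{BM}.

We omit $\Phi$ from the notation from now on. We also recall from \cite{G1} that
$\mathcal{Z}(V)$ pushes forward to $\IC_V$. Thus in every $\mathbb{H}$-module there
are isomorphisms
\begin{equation}\label{eq:Z}
\pi_*(m\star\mathcal{Z}(V))\cong(\pi_*m)\star\IC_V,
\end{equation}
compatible with tensor products.

\subsection{Induction and uniqueness}

\begin{lemma}\label{l:ind}
For every right $\mathbb{H}$-module $(\cM_{\bG},\cM_{\bI})$, the action functor
\[
\cM_{\bG}\ot_{\Hs}\HGI\longrightarrow\cM_{\bI}
\]
is fully faithful. Its image is the $\cH_0$-submodule generated by
$\pi^*\cM_{\bG}$.
\end{lemma}

\begin{proof}
This functor is the second component of a functor of $\mathbb{H}$-modules
\[
\cM_{\bG}\ot_{\Hs}(\Hs,\HGI)\longrightarrow(\cM_{\bG},\cM_{\bI}),
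\]
whose first component is an equivalence. An object $\cK\in\HGI$ has a dual
$\cK^\vee\in\HIG$. In both modules we have
\[
\Hom(n\star\cK,m)=\Hom(n,m\star\cK^\vee),
\]
and the right side is computed in the first component. The objects $n\star\cK$
generate the source, so the functor is fully faithful. The description of the image
follows from the generation statement in \S\ref{sss:H}.
\end{proof}

\begin{lemma}\label{l:rigid}
Let $\rho_1,\rho_2\colon\Hs\to\cV$ be exact monoidal functors. Suppose that there
are monoidal isomorphisms $\rho_j\circ\sigma\cong\rho_j$ and
$\rho_j|_{\Rep(\dG)}\cong\Res$ for $j=1,2$. Then $\rho_1\cong\rho_2$ as monoidal
functors.
\end{lemma}

\begin{proof}
Let $\cW$ be the $\infty$-category of complexes $C$ of $E[F^{\pm1}]$-modules such
that $F-r^{i/2}$ is locally nilpotent on $H^i(C)$ for all $i$. It is symmetric
monoidal under $\ot_E$. The ring $E[F^{\pm1}]$ is hereditary, so each $C$ is the sum
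of its shifted cohomology modules. Modules with different eigenvalues have no
homomorphisms or extensions between them. Hence the space of maps from $C$ to $C'$
is the discrete set $\prod_i\Hom(H^iC,H^iC')$. Thus $\cW$ is an ordinary symmetric
monoidal category, and a $\cW$-enriched monoidal functor is determined by its
effect on cohomology.

Through $\sigma\IC_V\cong\IC_V$, the isomorphism $\rho_j\circ\sigma\cong\rho_j$
restricts to a monoidal automorphism of $\Res$. This is an element of the
centralizer of $\dT$ in $\dG$, which is $\dT$. The group $\dT(E)$ acts by monoidal
automorphisms of the identity functor of $\cV$. After correcting the isomorphism by
this action, we may assume that the element is $1$.

Let $\mathcal{S}\subset\Hs$ be the full monoidal subcategory on the objects
$\IC_V$, with their $\Hom$ complexes. Letting $F$ act by $\sigma$, we see from
\eqref{eq:pure} that $\mathcal{S}$ is enriched in $\cW$. So is $\Rep(\dT)$, with
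$F=1$. By the previous paragraph, each $\rho_j$ gives a $\cW$-enriched monoidal
functor $\mathcal{S}\to\Rep(\dT)$. On cohomology, both functors are $\Res$ in degree
zero and vanish in positive degrees. They are therefore isomorphic. Now forget $F$
and pass to the stable envelope of $\mathcal{S}$, which is $\Hs$.
\end{proof}

\subsection{The spherical part of the coherent category}
The category $\cC_{\bI}=D^b\Coh^{\dT}(\tN)$ is a $(\cV,\cH_0)$-bimodule. Put
$\cC_{\bG}=\cC_{\bI}\ot_{\cH_0}\HIG$, so that $(\cC_{\bG},\cC_{\bI})$ is a
$(\cV,\mathbb{H})$-bimodule. Let $m_0\in\cC_{\bI}$ be the structure sheaf of the
cotangent fiber at a $\dT$-fixed point of $\dB$, and let $\delta'=\pi_*m_0$.

\begin{prop}\label{p:coh}
\begin{enumerate}
\item The functor $(-)\ot\delta'\colon\cV\to\cC_{\bG}$ is an equivalence.
\item The resulting monoidal functor $\rho'\colon\Hs\to\cV$ satisfies the
hypotheses of Lemma \ref{l:rigid}.
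\item The $\cH_0$-submodule generated by $\pi^*\cC_{\bG}$ is
$D^b\Coh^{\dT}_{\dB}(\tN)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:pi} and Theorem \ref{th:B}(c), there are shifted
$\dT$-equivariant line bundles $\cL'$ and $\cL$ on the zero section such that
\begin{equation}\label{eq:rank1}
\pi^*\pi_*m\cong R\Gamma(\tN,m\ot^{\mathbf{L}}\cL')\ot\cL
\qquad\text{for all } m\in\cC_{\bI}.
\end{equation}
A cotangent fiber meets the zero section transversally in one point. So we can
normalize $\cL'$ and $\cL$ in such a way that $\pi^*\delta'=\cL$. By adjunction and
\eqref{eq:pi},
\[
\bigoplus_{\la}\Ext^*(\delta',E_\la\ot\delta')\ot H^*(G/B)
\cong\Ext^*_{\Coh(\tN)}(\cL,\cL).
\]
The right side is nonzero. By the local-to-global spectral sequence, its dimension
is at most $\sum_{i,j}\dim H^i(\dB,\Omega^j)=|W|=\dim H^*(G/B)$. Hence
$\bigoplus_\la\Ext^*(\delta',E_\la\ot\delta')$ is spanned by the identity, and the
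functor is fully faithful.

The objects $\pi_*m$ generate $\cC_{\bG}$. By \eqref{eq:pi}, $\pi_*m$ is a summand
of $\pi_*\pi^*\pi_*m$. By \eqref{eq:rank1}, the latter object is
$C\ot H^*(G/B)\ot\delta'$ for some $C\in\cV$. So the functor is essentially
surjective.

(2) By \eqref{eq:Z} and Theorem \ref{th:B}(b), we have
\[
\delta'\star\IC_V\cong\pi_*(\Res(V)\ot m_0)\cong\Res(V)\ot\delta',
\]
compatibly with tensor products. By Theorem \ref{th:B}(a), dilation is a
$\cV$-linear autoequivalence of $\cC_{\bI}$ that twists the action of $\cH_0$ by
$\sigma$. Together with the action of $\sigma$ on $\HIG$, it induces an
autoequivalence of $\cC_{\bG}$ that twists the action of $\Hs$ by $\sigma$. Dilation
fixes $m_0$, so this autoequivalence fixes $\delta'$. Hence
$\rho'\circ\sigma\cong\rho'$.

(3) Convolution does not enlarge supports over $\frg^\vee$, so the submodule is
supported on $\dB$. Acting on $\cL$ by $\cV$ and by line bundles on the diagonal, we
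obtain all twists of $\cL$ by characters and by powers of an ample bundle. These
generate $D^b\Coh^{\dT}(\dB)$, because $\dB$ is smooth and projective. Finally,
every sheaf supported on $\dB$ is an iterated extension of sheaves on $\dB$.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{th:main}
\begin{enumerate}
\item There is an equivalence of $(\Rep(\dT),\cH_0)$-bimodule categories
\[
\Theta\colon\cD_\psi\xrightarrow{\ \sim\ }D^b\Coh^{\dT}_{\dB}(\tN).
\]
\item The perverse $t$-structure restricts to $\cD_\psi$. After a shift, $\Theta$
takes it to the exotic $t$-structure. In particular,
$\cP_\psi\cong\bar A\lmod_0^{\dT}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The object $\delta_0$ and the correspondences that give the action of $\La^+$
are defined over $k_0$. So $\sigma$ acts $\cV$-linearly on $\DG$ and fixes
$\delta_0$, which gives $\rho\circ\sigma\cong\rho$. By Theorem \ref{th:rho},
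Proposition \ref{p:coh}(2) and Lemma \ref{l:rigid}, we have $\rho\cong\rho'$. In
other words, $\DG\cong\cC_{\bG}$ as $(\cV,\Hs)$-bimodules. Lemma \ref{l:ind} and
Proposition \ref{p:coh}(3) now give equivalences of $(\cV,\cH_0)$-bimodules
\[
\cD_\psi\xleftarrow{\ \sim\ }\DG\ot_{\Hs}\HGI\cong
\cC_{\bG}\ot_{\Hs}\HGI\xrightarrow{\ \sim\ }D^b\Coh^{\dT}_{\dB}(\tN).
\]

(2) Let $\cK_1\in\HIG$ and $\cK_2\in\HGI$ be simple perverse sheaves, and put
$N=\dim G/B$. We first show that $\cK_1\star\cK_2$ is a semisimple perverse sheaf.
It is a semisimple complex by the decomposition theorem. After pullback and shift,
$\cK_1$ and $\cK_2$ give simple perverse sheaves in $\cH_0$. By \eqref{eq:pi}, the
convolution of these is
\[
(\cK_1\star\cK_2)\ot H^*(G/B)[N].
\]
Lusztig's bound on the $a$-function \cite[Theorem 7.2]{L} says that a convolution
of two simple perverse sheaves in $\cH_0$ lies in perverse degrees $[-N,N]$. Hence
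$\cK_1\star\cK_2$ is perverse.

The object $\cO_{\tN}$ generates $\cC_{\bI}$ as a bimodule, so we can fix $\cK_1$
with $\cO_{\tN}\star\cK_1\ne0$. By Proposition \ref{p:coh}(1), this object has a
summand $E_\mu\ot\delta'[n]$. For every $\cK_2$, the complex
$\cO_{\tN}\star\cK_1\star\cK_2$ is supported on $\dB$. By Theorem \ref{th:B}(d), it
is a semisimple $\dG$-equivariant $\bar A$-module, placed in a degree that does not
depend on $\cK_2$. Its socle as an $\bar A$-module is $\dG$-stable, so it is
semisimple over $\bar A$, and hence in $\bar A\lmod_0^{\dT}$.

We conclude that, after one shift of $\Theta$, all the objects
$\Theta(\delta_\la\star\cK_2)$ are semisimple objects of the exotic heart. They
generate the target category, so every simple object of that heart is a summand of
one of them. By Lemma \ref{l:exact}, $\Theta^{-1}$ therefore takes all these simple
objects to perverse sheaves. The exotic $t$-structure is bounded and its heart has
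finite length. So the fully faithful functor $\Theta^{-1}$ into
$\widetilde\cD_\psi$ is $t$-exact, which proves (2).
\end{proof}

\begin{remark}\label{r:contexts}
For $k=\mathbb{C}$, the comparison theorem and the Riemann--Hilbert correspondence
turn Theorem \ref{th:main} into its Betti and de Rham versions with complex
coefficients. Sections \ref{s:Kir}--\ref{s:DG} apply directly in those contexts
over any $E$ of characteristic zero. One only adds, in Step 3 of Theorem
\ref{th:rho}, that the isomorphisms $\rho^\heartsuit\cong\Res$ form a torsor under
the split torus $\dT$, which has an $E$-point. The automorphism $\sigma$ serves only
to provide the weight grading in Lemma \ref{l:rigid}. For a general $E$, one needs
the Hodge-theoretic weight grading in its place, compatible with $\Phi$. The
formality step of \cite{BBMY} relies on the same kind of input, and we do not
construct it here.
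\end{remark}

\subsection{The small quantum group}
Let $q$ be a root of unity of odd order $l$. Assume that $l$ is greater than the
Coxeter number, and prime to $3$ if there is a factor of type $G_2$. Let
$u_q\subset U_q$ be the small quantum group and Lusztig's quantum group for $\dG$.
The graded principal block $u_q^{\hat0}\lmod^{gr}$ consists of the
finite-dimensional $\La$-graded $u_q$-modules whose composition factors have highest
weights in $W\cdot0+l\La$.

The algebra $\bar A$ has a Koszul grading \cite[\S5.5]{BM}. Its Koszul dual
$\bar A^!$ is, up to Morita equivalence, the opposite of the Yoneda algebra of the
simple $\bar A$-modules with zero central character.

\begin{cor}\label{c:uq}
We have $\cP_\psi\cong\bar A\lmod^{\dT}_0$ and
$u_q^{\hat0}\lmod^{gr}\cong\bar A^!\lmod^{\dT}$.
\end{cor}

\begin{proof}
The first equivalence is Theorem \ref{th:main}(2). Each side of the second is a
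direct sum, over the characters of the center of $\dG$, of copies of the same
category for the adjoint group. So we may assume that $\dG$ is adjoint. We use
three known facts.
\begin{itemize}
\item There is a functor $\Psi$ from $D^b\Coh^{\dG\times\Gm}(\tN)$ to the derived
category of the principal block of $U_q$, whose image generates. It commutes with
$\Rep(\dG)$, acting through the quantum Frobenius. It identifies the total
$\dG$-equivariant $\Ext$ spaces with the total $\Ext$ spaces over $U_q$ \cite{ABG}.
\item For suitable $\Gm$-equivariant structures, $\Psi$ takes the simple perversely
exotic sheaves bijectively to the indecomposable tilting modules
\cite[Theorem 2]{B1}.
\item Finite-dimensional $U_q$-modules have enough projectives. These are tilting,
and they remain projective over $u_q$ \cite{APW}.
\end{itemize}
Tensor the second argument of $\Ext$ with the regular representation of $\dG$. By
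\cite{AG}, the first fact then gives $\dG$-equivariant isomorphisms of total spaces
\begin{equation}\label{eq:uq}
\Ext^*_{\Coh(\tN)}(\cF,\cF')\cong\Ext^*_{u_q}(\Psi\cF,\Psi\cF'),
\end{equation}
compatible with composition.

Let $\cF$ be a simple perversely exotic sheaf. The left side of \eqref{eq:uq} is
finite-dimensional for all $\cF'$ exactly when $\cF$ is supported on $\dB$. Since
$u_q$ is self-injective, the right side has this property exactly when $\Psi\cF$ is
projective over $u_q$.

We can therefore choose a finite sum $\cF$ of simple perversely exotic sheaves
supported on $\dB$ with two properties. First, $\Psi\cF$ is a projective generator
of the principal block of $u_q$. Second, up to shift, $\cF$ contains every simple
$\bar A$-module with zero central character. Then \eqref{eq:uq} reads
\[
\Ext^*_{\bar A}(\cF,\cF)\cong\End_{u_q}(\Psi\cF).
\]
The $\dT$-equivariant right modules over the left side form $\bar A^!\lmod^{\dT}$.
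Those over the right side form $u_q^{\hat0}\lmod^{gr}$, because the twists of
$\Psi\cF$ by $l\La$ are projective generators of that category.
\end{proof}

\end{document}
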